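\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\P{{\mathbf{P}}}
\def\SSP{{\mathbf{SSP}}}
\def\KP{{\mathbf{KP}}}
\def\BSMP{{\mathbf{BSMP}}}

\title{A short solution of knapsack problems in hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Myasnikov, Nikolaev and Ushakov proved that the subset sum, knapsack and bounded submonoid membership problems in a hyperbolic group are solvable in polynomial time. We give a short proof in which one algorithm solves all three, with no prior bound on the exponents. It uses only Gromov's inequality and a polynomial time solution of the word problem. The polynomial bound on the exponents and the optimization versions follow as corollaries.
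\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The study of knapsack problems in non-commutative groups began with the paper \cite{MNU} of Myasnikov, Nikolaev and Ushakov. Its main result is that these problems are tractable in hyperbolic groups. The knapsack problem itself is the difficult case, because its exponents are unbounded. The proofs we know of first bound the exponents, by studying how periodic quasigeodesics run alongside one another, and then solve the bounded problem by an unrelated method. Our purpose is to show that the first stage is unnecessary and that the second is elementary.

\subsection{Stating the problems}

Fix a group $G$ with a finite generating set $X=X^{-1}$. An instance consists of elements $g_1,\ldots,g_k,g\in G$ written as words in $X$, and its size is their total length. Empty words among the $g_i$ can be discarded, so we assume there are none.

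\medskip\noindent
{\bf The knapsack problem ($\KP$):} Are there integers $e_i\ge 0$ with $g=g_1^{e_1}\cdots g_k^{e_k}$?

\medskip\noindent
{\bf The subset sum problem ($\SSP$):} The same question with $e_i\in\{0,1\}$.

\medskip\noindent
{\bf The bounded submonoid membership problem ($\BSMP$):} With a unary number $m$ added to the input, is $g$ a product of at most $m$ factors from $\{g_1,\ldots,g_k\}$, repetitions allowed?

\medskip
The \emph{search variation} of each problem asks for the answer together with a solution, if there is one. To allow exponents in $\mathbb Z$, replace each $g_i$ in $\KP$ by the pair $g_i,g_i^{-1}$. To allow exponents in $\{0,\ldots,m\}$, repeat each $g_i$ in $\SSP$ $m$ times.

\subsection{What is new?}

A solution of any of these problems traces a loop in the Cayley graph. Gilman \cite[Theorem B]{Gilman} showed that in a hyperbolic group a loop of length $N$ can be triangulated with diagonals of length $O(\log N)$. For $\KP$ this is not enough, since we have no bound on $N$. We replace length by density: if the loop makes at most $Pr$ visits to every ball of radius $r\ge1$, then diagonals of length $O(\log P)$ suffice, however long the loop is.

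For a shortest solution, $P$ is linear in the size $n$ of the input, because cyclic subgroups grow linearly in $G$. The diagonals therefore lie in a ball of radius $O(\log n)$. This ball has polynomially many elements, and dynamic programming finds a solution. The argument needs no van Kampen diagrams, quasigeodesics, cyclic reduction or commensurability.

\subsection{Results}

We prove the following theorem of \cite{MNU}.

\begin{theorem}\label{th:main}
For every hyperbolic group $G$ and every finite generating set, $\SSP$, $\KP$ and $\BSMP$, together with their search variations, are solvable in polynomial time.
\end{theorem}

The proof consists of two geometric lemmas (Section~\ref{se:aux}) and one algorithm (Section~\ref{se:alg}). In Sections~\ref{se:bound} and~\ref{se:opt} we deduce the polynomial bound on the exponents and the optimization results of \cite{MNU} for hyperbolic groups.

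In \cite{MNU} the bounded problems are encoded by acyclic automata, an encoding that we keep (see also \cite{FNU}). They are solved there by attaching relators and folding, which relies on the logarithmic depth of van Kampen diagrams. Then $\KP$ is reduced to the bounded case using the uniform quasigeodesicity of powers, thin polygons, fellow travelling and commensurability. Lohrey \cite{Lohrey} placed $\KP$ in $\mathbf{LogCFL}$ and described its solution sets. He too combines an exponent bound with acyclic automata, which he treats through growing context-sensitive languages. Bier and Bogopolski \cite{BB} used a periodicity theorem to obtain exponent bounds that are linear in the lengths of the coefficients, in the setting of acylindrically hyperbolic groups. We do not recover these refinements.

The ingredients of our proof have precedents. Lemma~\ref{le:cyclic} is essentially known: its two cases adapt the standard arguments on finite subgroups and on elements of infinite order \cite[III.$\Gamma$.3.2, III.$\Gamma$.3.10]{BH}. Lemma~\ref{le:arch} is a quantitative relative of a lemma of Hume, Mackay and Tessera \cite[Lemma 5.1]{HMT}, by which coarsely connected sets of subexponential growth in $\mathbb H^d$ are quasiconvex quasi-trees. Its proof combines level sets, as in the tree approximations of \cite{Gromov,CDEHVX}, with an extremal choice like the one in the usual proof of the Morse lemma \cite[III.H.1.7]{BH}. Reading triangulations as derivations goes back to Muller and Schupp \cite{MS}. The algorithm is the classical emptiness test for the intersection of a context-free and a regular language \cite{BPS}. What we add is the use of density to apply this test directly to automata with cycles.

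\section{General properties}

\subsection{Problems set-up}

We write $|x|$ for the word length of $x\in G$, which we also call its \emph{height}. Put $d(x,y)=|x^{-1}y|$ and $B_r=\{x\in G: |x|\le r\}$. The Gromov product is
\[
(x|y)_o=\tfrac12\bigl(d(o,x)+d(o,y)-d(x,y)\bigr),\qquad (x|y)=(x|y)_1 .
\]
From now on $G$ is hyperbolic. This means that there is an integer $\delta\ge1$ such that
\begin{equation}\label{eq:hyp}
(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta\qquad\text{for all } o,x,y,z\in G
\end{equation}
(see \cite[III.H.1.22]{BH} for the equivalence with slim triangles). Halving a sequence $y_0,\ldots,y_s$, $s\ge 1$, and applying \eqref{eq:hyp} inductively gives
\begin{equation}\label{eq:chain}
(y_0|y_s)_o\ge\min_{0\le t<s}(y_t|y_{t+1})_o-\delta\lceil\log_2 s\rceil .
\end{equation}
The only other fact we use is that the word problem in $G$ is in $\P$, by Dehn's algorithm \cite[III.$\Gamma$.2.6]{BH}. All constants and polynomials depend only on $G$ and $X$.

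\subsection{Finite state automata}\label{se:automata}

An \emph{automaton} is a finite directed graph with edges labelled by elements of $X\cup\{1\}$ and with two distinguished states $\alpha\ne\omega$. Its \emph{size} is the number of states plus the number of edges. The \emph{value} of a directed path is the product of its labels in $G$. A \emph{null path} is a path from $\alpha$ to $\omega$ with value $1$. An automaton is \emph{flat} if, for every state $q$, all closed paths at $q$ are powers of a single closed path. Acyclic automata are flat.

An \emph{arc} labelled by a word is a chain of new edges spelling that word, or one edge labelled $1$ if the word is empty. Given an instance, put $\ell=k$ for $\SSP$ and $\KP$, and $\ell=m$ for $\BSMP$. Take states $\alpha=p_0,p_1,\ldots,p_\ell,\omega$, an edge labelled $1$ from each $p_{i-1}$ to $p_i$, and an arc labelled $g^{-1}$ from $p_\ell$ to $\omega$. For $i=1,\ldots,\ell$ add:
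\begin{itemize}
\item for $\SSP$, an arc labelled $g_i$ from $p_{i-1}$ to $p_i$;
\item for $\KP$, an arc labelled $g_i$ from $p_i$ to itself;
\item for $\BSMP$, $k$ arcs labelled $g_1,\ldots,g_k$ from $p_{i-1}$ to $p_i$.
\end{itemize}
Each of these automata is flat and can be built in polynomial time. It has a null path if and only if the instance has a solution. Moreover, a solution can be read off from the number of times a null path traverses each edge.

\section{Knapsack problems in hyperbolic groups}

By Section~\ref{se:automata}, Theorem~\ref{th:main} is a special case of the following statement.

\begin{theorem}\label{th:flat}
There is a polynomial time algorithm that decides whether a flat automaton has a null path. If it does, the algorithm outputs, for one such path, the number of traversals of each edge, written in binary.
\end{theorem}

\subsection{Auxiliary results in hyperbolic groups}\label{se:aux}

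Put $K=3|B_{8\delta}|$.

\begin{lemma}\label{le:cyclic}
For every cyclic subgroup $H\le G$ and every $r\ge1$ we have $|H\cap B_r|\le Kr$.
\end{lemma}

\begin{proof}
If $H$ is finite, let $b$ be a longest element of $H$. Otherwise take $b\in H$ with $\lfloor|b|/2\rfloor>r+2\delta$. Let $y$ be the vertex of height $\lfloor|b|/2\rfloor$ on a geodesic from $1$ to $b$. We claim that its translates stay close to this geodesic:
\begin{equation}\label{eq:close}
(1|b)_{z}\le3\delta\qquad\text{for } z=ay,\ a\in H\cap B_r.
\end{equation}

Suppose $H$ is infinite. The point $z$ is farther than $r+2\delta$ from both $a$ and $ab$, while $d(a,1)=d(ab,b)=|a|\le r$ because $a$ and $b$ commute. So $(a|1)_z$ and $(b|ab)_z$ exceed $2\delta$. Since $(a|ab)_z=0$, inequality \eqref{eq:chain} for the sequence $a,1,b,ab$ gives $(1|b)_z\le2\delta$.

Suppose $H$ is finite, and let $c\in H$. Since $(1|b)_y=0$, inequality \eqref{eq:hyp} gives $(u|c)_y\le\delta$ for some $u\in\{1,b\}$. Hence
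\[
d(y,c)\le d(u,c)-d(y,u)+2\delta\le\lceil|b|/2\rceil+2\delta .
\]
Taking $c=a^{-1}$ and $c=a^{-1}b$ gives this bound for $d(z,1)$ and $d(z,b)$. Thus $(1|b)_z\le2\delta+\frac12$, and \eqref{eq:close} is proved.

By \eqref{eq:close}, $(z|b)=|z|-(1|b)_z\ge|z|-3\delta$. So two such translates $z,z'$ of equal height satisfy $(z|z')\ge|z|-4\delta$, that is, $d(z,z')\le8\delta$. Their heights differ from $|y|$ by at most $r$, so there are at most $(2r+1)|B_{8\delta}|\le Kr$ translates in all.
\end{proof}

A \emph{loop} is a sequence $x_0,\ldots,x_N$ in $G$ with $N\ge1$, $x_0=x_N=1$ and $d(x_i,x_{i+1})\le1$. It is \emph{$P$-sparse} if every ball of radius $r\ge1$, with any centre in $G$, contains $x_i$ for at most $Pr$ indices $i$. A pair of indices $i<j$ is an \emph{arch} if
\[
|x_l|\ge\max\{|x_i|,|x_j|\}\qquad\text{whenever } i<l<j .
\]
The arches will supply the diagonals of our triangulation.

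\begin{lemma}\label{le:arch}
In a $P$-sparse loop, every arch $(i,j)$ satisfies
\[
d(x_i,x_j)\le3+4\delta\log_2(24\delta P).
\]
\end{lemma}

\begin{proof}
Choose an arch $(i,j)$ for which $D=d(x_i,x_j)$ is largest, and put $h=\max\{|x_i|,|x_j|\}$. Heights change by at most $1$ in each step, so all of $x_i,\ldots,x_j$ have height at least $h-1$. Delete from this sequence the terms of height greater than $h+D$, and call the remaining terms $x_i=y_0,y_1,\ldots,y_s=x_j$.

We have $(y_t|y_{t+1})\ge h-\frac32$ for every $t<s$. Indeed, if nothing was deleted between $y_t$ and $y_{t+1}$, they are at distance at most $1$ and the inequality is immediate. Otherwise both have height exactly $h+D$ and they are the ends of an arch. By the choice of $D$ they are at distance at most $D$, so $(y_t|y_{t+1})\ge h+D/2$.

Put $\kappa=\lceil\log_2s\rceil$ and $L=3+2\delta\kappa$. By \eqref{eq:chain}, $(y_0|y_t)\ge h-L/2$ for $1\le t\le s$. Therefore
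\[
d(y_0,y_t)=|y_0|+|y_t|-2(y_0|y_t)\le|y_t|-h+L .
\]
For $t=s$ this gives $D\le L$. For arbitrary $t$ it then gives $d(y_0,y_t)\le D+L\le2L$, so sparseness yields $s\le2LP$. Consequently
\[
2^\kappa\le2s\le4P(3+2\delta\kappa)\le24\delta P\cdot2^{\kappa/2}.
\]
Thus $\kappa\le2\log_2(24\delta P)$, and the lemma follows from $D\le L$.
\end{proof}

\subsection{The algorithm}\label{se:alg}

Let $\Gamma$ be a flat automaton of size $n$ with set of states $Q$. Put
\[
P=2Kn,\qquad R=\lceil3+4\delta\log_2(24\delta P)\rceil,\qquad T=n^2|B_R| .
\]
Since $R=O(\log n)$, there are only polynomially many words of length at most $R$. So $T$ is polynomially bounded, and the solution of the word problem lets us compute $B_R$ and its partial multiplication table in polynomial time.

\medskip\noindent
{\bf Algorithm.} Build a set $S\subseteq Q\times B_R\times Q$ as follows.
\begin{enumerate}
\item For each edge from $p$ to $q$ with label $u$, put $(p,u,q)$ in $S$.
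\item If $(p,u,q)$ and $(q,v,q')$ are in $S$ and $uv\in B_R$, add $(p,uv,q')$ to $S$. Repeat until nothing new can be added.
\item Answer ``Yes'' if and only if $(\alpha,1,\omega)\in S$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th:flat}]
At most $T$ triples are added, each after inspecting at most $T^2$ pairs, so the running time is polynomial.

Each $(p,u,q)\in S$ is witnessed by a path from $p$ to $q$ of value $u$, namely an edge or the concatenation of two earlier witnesses. So an answer ``Yes'' is correct. When a triple is first added, store with it the number of times its witness traverses each edge. These numbers are obtained by adding two earlier lists, so they are at most $2^T$ and take polynomial time to compute in binary. The list stored with $(\alpha,1,\omega)$ is the required output.

Conversely, suppose that $\Gamma$ has a null path, and take a shortest one. Let $q_0,\ldots,q_N$ be its states and $x_i$ the value of its first $i$ edges.

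\emph{The loop $x_0,\ldots,x_N$ is $P$-sparse.} Fix a ball of radius $r\ge1$ and a state $q$. Consider the indices $j$ with $q_j=q$ and $x_j$ in the ball, and let $i$ be the first of them. The elements $x_i^{-1}x_j$ lie in $B_{2r}$. They are values of closed paths at $q$, so by flatness they lie in one cyclic subgroup. They are distinct, since otherwise we could remove a closed subpath of value $1$. By Lemma~\ref{le:cyclic} there are at most $2Kr$ of them. Summing over $q$ gives at most $Pr$ indices.

\emph{For every arch $(i,j)$ the triple $\tau(i,j)=(q_i,x_i^{-1}x_j,q_j)$ is in $S$.} By Lemma~\ref{le:arch}, $x_i^{-1}x_j\in B_R$. We induct on $j-i$. If $j=i+1$, the triple is added in step (1). Otherwise choose $l$ with $i<l<j$ for which $|x_l|$ is least. Then $(i,l)$ and $(l,j)$ are arches, and step (2) produces $\tau(i,j)$ from $\tau(i,l)$ and $\tau(l,j)$.

Finally, $(0,N)$ is an arch, so $(\alpha,1,\omega)=\tau(0,N)\in S$.
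\end{proof}

This completes the proof of Theorem~\ref{th:main}.

\subsection{A bound on the exponents}\label{se:bound}

\begin{proposition}\label{pr:short}
A shortest null path in a flat automaton has length less than $PT$.
\end{proposition}

\begin{proof}
Keep the notation of the last proof. Let $x_t$ be a highest term of the loop, and put $M=|x_t|$. For $0\le h<M$ let $i_h$ be the last index before $t$, and $j_h$ the first index after $t$, at which the height equals $h$. The pairs $(i_h,j_h)$ are $M$ strictly nested arches. Their triples $\tau(i_h,j_h)\in S$ are distinct: if two were equal, replacing the outer subpath by the inner one would give a shorter null path. So $M\le T$, the loop lies in $B_T$, and sparseness gives $N+1\le PT$.
\end{proof}

Applied to the automaton for $\KP$, this gives the exponent bound of \cite{MNU}.

\begin{corollary}\label{co:bound}
There is a polynomial $p$ such that if $g=g_1^{e_1}\cdots g_k^{e_k}$ is solvable in non-negative integers (or in integers), then it has such a solution with $\sum|e_i|\le p(|g_1|+\cdots+|g_k|+|g|)$. \qed
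\end{corollary}

\subsection{Optimization problems}\label{se:opt}

\begin{corollary}
The following can be found in polynomial time:
\begin{itemize}
\item[(a)] a solution of $\SSP$, $\KP$ or $\BSMP$ with the fewest factors, if a solution exists;
\item[(b)] exponents $e_i\in\{0,1\}$, or $e_i\ge0$, for which $g_1^{e_1}\cdots g_k^{e_k}$ is as close to $g$ as possible;
\item[(c)] the same as in {\rm(b)}, among products lying on a geodesic from $1$ to $g$.
\end{itemize}
\end{corollary}

\begin{proof}
(a) Take copies $0,\ldots,M$ of the automaton for the instance. Redirect the first edge of each arc labelled by some $g_i$ so that it leads to the next copy, deleting it in the last copy. Start at $\alpha$ in copy $0$, and join all copies of $\omega$ to a new final state by edges labelled $1$. The null paths of this acyclic automaton describe the solutions with at most $M$ factors. Apply Theorem~\ref{th:flat} for $M=0,1,\ldots$, up to the polynomial bound of Proposition~\ref{pr:short} for the original automaton.

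(b) Just before the arc labelled $g^{-1}$, insert $M$ consecutive bundles of parallel edges, each bundle carrying all labels in $X\cup\{1\}$. The automaton remains flat, and its null paths describe the products within distance $M$ of $g$. Try $M=0,1,\ldots$; the search succeeds by $M=|g|$.

(c) Part (a) for $\BSMP$, with the elements of $X$ as factors, computes geodesic words and hence distances. Fix a geodesic from $1$ to $g$. If $z$ lies on any such geodesic and $z'$ is the vertex of the same height on the fixed one, then $(z|g)=(z'|g)=|z|$, so $d(z,z')\le2\delta$ by \eqref{eq:hyp}. We can therefore list all these $z$ in polynomial time. Solve $\SSP$, respectively $\KP$, with each $z$ as the target, and keep the solvable target closest to $g$. The target $z=1$ is always solvable.
\end{proof}

\end{document}
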